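\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assertions}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
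\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Du Bois and Link Invariants of Generic Deformations of Calabi--Yau and Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Gorenstein log-canonical Calabi--Yau or Fano $n$-fold, $n\ge3$, whose singularities are isolated. A recent preprint of Imagi asserts that the Du Bois invariant $b^{1,n-2}$ vanishes on a generic deformation of $X$, and that the link invariant $l^{1,n-2}$ does too if $X$ is Fano or satisfies a topological condition. We show that all three of these theorems are false, in every dimension $n\ge3$. We then give a short proof of a corrected statement: on a generic fibre, the Du Bois invariants, together with the link invariants of the canonical points in the last two cases, add up to at most the embedding dimension of the Kuranishi space minus its dimension. The asserted conclusions therefore hold when $X$ is canonical and its Kuranishi space is generically reduced.
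\end{abstract}

\section{Introduction}
Namikawa and Steenbrink \cite{NS} showed that a projective Calabi--Yau $3$-fold with isolated rational hypersurface singularities deforms to one with only nodes, and to a smooth one if it is $\mathbb Q$-factorial. Gross \cite{Gr} and Namikawa \cite{Na97} treated wider classes of $3$-fold singularities. In higher dimensions the problem has been studied by Friedman--Laza \cite{FL} and Tenie \cite{Te} in terms of two invariants of Steenbrink \cite{St97}.

Throughout, $X$ is a connected compact normal Gorenstein complex space of dimension $n\ge3$ with isolated singularities. We write $\Def(X)$ for a sufficiently small representative of its Kuranishi space, $o$ for the origin and $X_t$ for the fibre over $t\in\Def(X)$. A \emph{good resolution} is a projective resolution $\pi:Y\to X$ which is an isomorphism over $U=X^\reg$ and for which $E=\pi^{-1}(X^\sing)_\red$ is a simple normal crossing divisor. For $x\in X^\sing$ put $E_x=\pi^{-1}(x)_\red$. The two invariants are
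\begin{align*}
b(x)&=b^{1,n-2}(X,x)=\dim\bigl(R^{n-2}\pi_*\Omega^1_Y(\log E)(-E)\bigr)_x,\\
l(x)&=l^{1,n-2}(X,x)=\dim H^{n-2}\bigl(E_x,\Omega^1_Y(\log E)|_{E_x}\bigr).
\end{align*}
They do not depend on $\pi$. For complete intersections one has the following result.

\begin{thm}[Tenie {\cite[Theorems 1.3(1) and 1.5(1)]{Te}}]\label{thm:Tenie}
Let the singularities of $X$ be log-canonical complete intersections. If $X$ is K\"ahler, $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$, then $X$ deforms to a space with $b=0$ at all singular points. If $\omega_X^{-1}$ is ample, then $X$ deforms to a variety with $b=l=0$ at all singular points.
\end{thm}

Imagi \cite{Im} proposes to remove the complete intersection hypothesis. One of the statements involves the condition
\begin{equation}\label{top}
H^n(X^\reg,\C)\to H^{n+1}(X,X^\reg;\C)\ \text{ is onto.}
\end{equation}

\begin{ass}[{\cite[Theorems 1.7, 1.8 and 1.12]{Im}}]
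Let $X$ be log-canonical. For $t$ in a Zariski dense open subset of $\Def(X)$, every singular point of $X_t$ satisfies
\begin{itemize}
\item[(A)] $b=0$, if $X$ is K\"ahler and $\omega_X\cong\cO_X$;
\item[(B)] $b=l=0$, if $X$ is K\"ahler, $\omega_X\cong\cO_X$ and \eqref{top} holds;
\item[(C)] $b=l=0$, if $\omega_X^{-1}$ is ample.
\end{itemize}
\end{ass}

Assertion (C) is called the main result of \cite{Im}. \emph{None of the three can be proved as stated, because each is false.} The next theorem contradicts (B) and (C), and the one after it contradicts (A).

\begin{thm}\label{thm:link}
Let $x_0,\dots,x_n,w$ be the coordinates of $\PP(1,\dots,1,n+2)$, $n\ge3$, and let $F,G$ be general forms in $x_0,\dots,x_n$ of degrees $n+1$ and $2n+3$. Let $X$ be one of the hypersurfaces
\[
X_F=\{F=0\},\qquad X_{F,G}=\{wF+G=0\}.
\]
Then $X$ is Gorenstein and log-canonical with one singular point. The sheaf $\omega_{X_F}^{-1}$ is ample, while $X_{F,G}$ has trivial canonical sheaf and satisfies \eqref{top}. In both cases $\Def(X)$ is non-singular, and every $X_t$ has a singular point with
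\[
l=\tbinom{2n+1}{n}-(n+1)^2>0.
\]
\end{thm}

\begin{thm}\label{thm:DB}
Let $X$ be a general anticanonical divisor in the projective cone over $(\PP^1\times\PP^{n-1},\cO(3,1))$, $n\ge3$. Then $X$ is Gorenstein and log-canonical with one singular point, and $\omega_X\cong\cO_X$. The space $\Def(X)$ is nowhere reduced, and every $X_t$ has a singular point with $b\ge2n$.
\end{thm}

For $n=3$ a quicker counterexample to (C) can be read off from the literature, and it even has canonical singularities.

\begin{exa}\label{ex:F1}
Let $X\subset\PP^9$ be the projective cone over the anticanonically embedded Hirzebruch surface $\mathbb F_1$. It is Gorenstein and canonical, with $\omega_X^{-1}=\cO_X(2)$. Blowing up the vertex gives $E=\mathbb F_1$, and the residue sequence gives $l=h^{1,1}(\mathbb F_1)-1=1$. By Altmann \cite[\S9]{Al} the Kuranishi space of the vertex is $\Spec\C[\epsilon]/(\epsilon^2)$. So a deformation of $X$ over a reduced base is trivial near the vertex, and every $X_t$ has a point with $l=1$.
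\end{exa}

The examples expose two separate faults in \cite{Im}. First, the proof of \cite[Theorem 8.2]{Im} pulls back a simultaneous resolution from a reduced stratum to $\Def(X_t)$, but only the reduction of $\Def(X_t)$ need map into that stratum. Second, the proof of \cite[Lemma 8.1]{Im} claims that contraction with the volume form sends $\Theta_Y(-\log E)$ into $\Omega^{n-1}_Y$. This fails along a divisor $z_1=0$ of discrepancy $-1$, since the contraction of $z_1^{-1}dz_1\wedge\dots\wedge dz_n$ with $\partial/\partial z_2$ has a pole.

Our positive result has the same hypotheses as (A)--(C) and shows that nothing else goes wrong. Put
\[
e(t)=\dim T_t\Def(X)-\dim_t\Def(X).
\]

\begin{thm}\label{thm:main}
Let $X$ be log-canonical. Suppose that $X$ is K\"ahler with $\omega_X\cong\cO_X$, or that $\omega_X^{-1}$ is ample. Then $\Def(X)$ has a Zariski dense open subset $\Delta$ such that for $t\in\Delta$
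\begin{equation}\label{ineq1}
\sum_{x\in X_t^\sing}b(x)\le e(t).
\end{equation}
If $X$ satisfies \eqref{top}, or if $\omega_X^{-1}$ is ample, then for $t\in\Delta$
\begin{equation}\label{ineq2}
\sum_{x\in X_t^\sing}b(x)+\sum_{\substack{x\in X_t^\sing\\ x\ \mathrm{canonical}}}l(x)\le e(t).
\end{equation}
If $X$ is canonical then so is $X_t$ for $t\in\Delta$.
\end{thm}

If $\Def(X)$ is generically reduced, its non-singular locus is Zariski dense and open, and $e=0$ there. Hence:

\begin{cor}\label{cor:main}
Suppose that $\Def(X)$ is generically reduced. Then {\rm(A)} holds, and {\rm(B)} and {\rm(C)} hold if $l=0$ is claimed only at the canonical points of $X_t$. If moreover $X$ is canonical, then {\rm(A)}, {\rm(B)} and {\rm(C)} hold as stated. \qed
\end{cor}

Equality holds in \eqref{ineq1} for the varieties of Theorem \ref{thm:DB}, with both sides equal to $2n$. Theorem \ref{thm:link} shows that non-canonical points cannot be added to the second sum in \eqref{ineq2}. Example \ref{ex:F1} shows that (C) needs reducedness even for canonical $X$. We do not decide whether (A) and (B) need it for canonical $X$.

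The proof of Theorem \ref{thm:main} goes as follows. One resolution of the total space over $\Def(X)_\red$ resolves the generic fibres simultaneously. So at a generic point the tangent vectors of $\Def(X)_\red$ come from $H^1(\Theta_Y(-\log E))$. We enlarge $\Theta_Y(-\log E)$ to a sheaf $\cG$ for which $\dim H^2_E(\cG)$ is the left side of \eqref{ineq1} or \eqref{ineq2}. The tangent space of $\Def(X)$ maps onto $H^2_E(\cG)$, while that of $\Def(X)_\red$ maps to zero.

Several steps of \cite{Im} are thus avoided. We do not stratify the local Kuranishi spaces (\cite[\S2]{Im}). We need no simultaneous contractions, Douady spaces or Artin approximation (\cite[\S3]{Im}), because we restrict Kodaira--Spencer classes to the regular locus. We also never pass through $\Omega_Y^{n-1}$, so the injectivity statement \cite[Lemma 9.2]{Im} is not needed. No result of \cite{Im} is used.

The ideas we borrow are these. Comparing first-order deformations with those which lift to a resolution is the method of \cite{NS,Na97}, and applying it at a generic point of a possibly singular $\Def(X)$ is the plan of \cite{Im}. The groups $H^2_E(\cG)$ are those of \cite{FL}. The arguments of \S\ref{sec:van} adapt those of Steenbrink \cite{St97}, Friedman--Laza \cite[\S3]{FLiso}, Popa--Shen--Vo \cite{PSV}, Friedman \cite{Fr} and Tenie \cite{Te}. Bingener's criterion is used as in \cite{Na01,Im}. Theorem \ref{thm:link} is a global form of the classical fact that cones over sufficiently positive embeddings deform only to cones; see \cite{Sc73}, and \cite{CS} for K3 surfaces. The obstruction behind Theorem \ref{thm:DB} is of the rolling factors type studied by Stevens \cite{Sv}.

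Section \ref{sec:known} lists the published results on which we rely. In \S\ref{sec:res} we choose $\Delta$, and in \S\ref{sec:open} we show that the hypotheses, including \eqref{top}, pass to nearby fibres. Section \ref{sec:van} contains the Hodge theory and \S\ref{sec:main} completes the proof of Theorem \ref{thm:main}. The counterexamples occupy \S\S\ref{sec:cones}--\ref{sec:DB}.

\section{Du Bois Singularities and Deformations}\label{sec:known}
Fix a good resolution $\pi:Y\to X$. Write $L_x$ for the link of $x\in X^\sing$ and $L$ for the union of the links. Singular cohomology has complex coefficients unless others are shown.

\begin{thm}\label{thm:local}
{\rm(i)} $R^q\pi_*\cO_Y=0$ for $0<q<n-1$, because $X$ is Cohen--Macaulay {\rm\cite[Proposition 1]{St97}}.

{\rm(ii)} A log-canonical point $x$ is Du Bois, that is, $(R^q\pi_*\cO_Y(-E))_x=0$ for $q>0$ {\rm\cite[Theorem 2.3]{Is85}}.

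{\rm(iii)} A point $x$ is canonical if and only if it is rational, that is, $(R^q\pi_*\cO_Y)_x=0$ for $q>0$ {\rm\cite[Corollary 5.24]{KM}}.
\end{thm}

Let $D$ be a union of some of the divisors $E_x$, and put
\[
\cF_D^\bullet=\Omega_Y^\bullet(\log E)(D-E),\qquad
\cQ^\bullet=\cF_E^\bullet/\cF_0^\bullet=\Omega^\bullet_Y(\log E)|_E.
\]
Near $E-D$ the complex $\cF_D^\bullet$ resolves the extension of $\C_U$ by zero. Near $D$ it is the logarithmic de Rham complex. Consequently
\begin{equation}\label{stalk}
(R^k\pi_*\cF_D^\bullet)_x=
\begin{cases}H^k(L_x)&\text{if }E_x\subseteq D,\\ 0&\text{if }E_x\subseteq E-D.\end{cases}
\end{equation}

\begin{thm}[Deligne \cite{De}, Steenbrink \cite{St83}; see also \cite{PS}]\label{thm:Hodge}
Let $X$, and hence $Y$, be K\"ahler. The spectral sequences
\[
H^q(Y,\cF_D^p)\Rightarrow H^{p+q}(Y\setminus D,E-D),\qquad
H^q(E_x,\cQ^p)\Rightarrow H^{p+q}(L_x)
\]
degenerate at $E_1$ and give the Hodge filtrations of the natural mixed Hodge structures.
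\end{thm}

\begin{thm}[{\cite{GNPP}, \cite[Theorem 2]{St85}}]\label{thm:St}
If $\cL$ is an ample line bundle on $X$, then $H^q(Y,\Omega^p_Y(\log E)(-E)\otimes\pi^*\cL)=0$ for $p+q>n$.
\end{thm}

\begin{thm}[Local duality; see \cite{Ka}]\label{thm:dual}
Let $\cV$ be a vector bundle on $Y$ and put $\cG=\cV^\vee\otimes\omega_Y$. For $i<n$ the map $H^i_E(Y,\cG)\to H^i(Y,\cG)$ is the transpose of $H^{n-i}(Y,\cV)\to H^0(X,R^{n-i}\pi_*\cV)$.
\end{thm}

\begin{thm}\label{thm:def}
{\rm(i)} Restriction identifies the space $\Ext^1(\Omega^1_X,\cO_X)$ of first-order deformations of $X$ with $H^1(U,\Theta_U)$, because $X$ has depth $\ge3$ at its singular points {\rm\cite{Sc71}}.

{\rm(ii)} The family over $\Def(X)$ is versal at every $t$ near $o$. In particular $T_t\Def(X)\to\Ext^1(\Omega^1_{X_t},\cO_{X_t})$ is onto {\rm\cite{Bi80,Fl}}.

{\rm(iii)} In a deformation over a disc of an isolated Gorenstein log-canonical (respectively, rational) singularity, the nearby singularities are log-canonical (respectively, rational) {\rm\cite[Proposition 4.4]{Is86}, \cite{El}}.

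{\rm(iv)} If $X$ is K\"ahler and $H^2(X,\R)\to H^2(X,\cO_X)$ is onto, then $X_t$ is K\"ahler for $t$ near $o$ {\rm\cite{Bi83}}.
\end{thm}

\section{Simultaneous Resolutions}\label{sec:res}
Put $S=\Def(X)_\red$ and let $f:\cX\to S$ be the restricted family. We take $S$ so small that all its irreducible components contain $o$ and all fibres are connected, normal and Gorenstein with isolated singularities.

\begin{lem}\label{lem:res}
There is a non-singular Zariski dense open subset $\Delta\subseteq S$ such that each $X_t$, $t\in\Delta$, has a good resolution $(Y_t,E_t)$ for which the Kodaira--Spencer map factors as
\[
T_t\Delta\to H^1(Y_t,\Theta_{Y_t}(-\log E_t))\to H^1(X_t^\reg,\Theta_{X_t^\reg}).
\]
If $X$ is log-canonical (respectively, canonical) then so is $X_t$ for $t\in\Delta$.
\end{lem}
\begin{proof}
Let $Z\subset\cX$ be the union of $f^{-1}(S^\sing)$ and the singular points of the fibres. It is a nowhere dense analytic subset with non-singular complement. By Hironaka's theorem there is a resolution $\rho:\cY\to\cX$, projective over relatively compact sets and an isomorphism outside $Z$, such that $\cE=\rho^{-1}(Z)_\red$ is a simple normal crossing divisor.

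Let $W$ be a connected component of $\cY$ or of an intersection of components of $\cE$. It maps properly to an irreducible component $S'$ of $S$. By the theorems of Remmert and Sard, the locus where $W\to S'$ has rank less than $\dim S'$ has nowhere dense analytic image. Let $\Delta$ be the complement of $S^\sing$ and of these images.

From now on restrict everything to $\Delta$. Then $\cY$ and all strata of $\cE$ are smooth over $\Delta$, so each fibre $(Y_t,E_t)$ is a good resolution of $X_t$ and the sequence
\[
0\to\Theta_{Y_t}(-\log E_t)\to\Theta_{\cY}(-\log\cE)|_{Y_t}\to T_t\Delta\otimes\cO_{Y_t}\to0
\]
is exact. Its restriction to $X_t^\reg$ defines the Kodaira--Spencer map, which gives the factorization.

Write $\omega_{\cY/\Delta}=\rho^*\omega_{\cX/\Delta}(\sum a_i\cE_i)$. Each $\cE_i$ maps onto a connected component of $\Delta$. So the set of discrepancies of $Y_t\to X_t$ is constant on each connected component of $\Delta$. Such a component is Zariski dense and open in an irreducible component of $S$, so there is a holomorphic disc through $o$ whose other points map into it. The last claim now follows from Theorems \ref{thm:def}(iii) and \ref{thm:local}(iii).
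\end{proof}

\section{Open Conditions}\label{sec:open}
Ampleness of $\omega_X^{-1}$ passes to nearby fibres. We check the same for the other hypotheses of Theorem \ref{thm:main}.

\begin{lem}\label{lem:CY}
Let $X$ be log-canonical and K\"ahler with $\omega_X\cong\cO_X$. Then for $t$ near $o$ the fibre $X_t$ is K\"ahler and $\omega_{X_t}\cong\cO_{X_t}$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:local}(ii), $R\pi_*\cO_Y(-E)$ is the ideal sheaf of the finite set $X^\sing$. By this and Theorem \ref{thm:Hodge}, both arrows in
\[
H^q(X,X^\sing)=H^q(Y,E)\to H^q(Y,\cO_Y(-E))\to H^q(X,\cO_X)
\]
are onto for $q>0$. So $H^q(X,\C)\to H^q(X,\cO_X)$ is onto for all $q$.

The exponential sequence embeds $R^1\pi_*\Z$ in $R^1\pi_*\cO_Y=0$, so $H^1(E)=0$. Therefore $H^2(Y,E)$ embeds in $H^2(Y)$ and is pure of weight $2$. Its real classes then map onto its $(0,2)$ part, which is $H^2(Y,\cO_Y(-E))$. Thus $H^2(X,\R)\to H^2(X,\cO_X)$ is onto, and $X_t$ is K\"ahler by Theorem \ref{thm:def}(iv).

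For the canonical sheaf we use the argument of Du Bois and Jarraud \cite{DJ}. The surjection from $H^q(X,\C)=(R^qf_*\C)_o$ to $H^q(X,\cO_X)$ factors through $(R^qf_*\cO_\cX)_o$. As this holds for every $q$, the base change theorem shows that each $h^q(X_t,\cO_{X_t})$ is constant near $o$. By Serre duality $h^0(X_t,\omega_{X_t})$ is constant. Since $S$ is reduced, Grauert's theorem extends a generator of $\omega_X$ to a section of $\omega_{\cX/S}$ near $X$. This section has no zeros on nearby fibres.
\end{proof}

\begin{lem}\label{lem:top}
Condition \eqref{top} holds if and only if $H^{n-1}(U)\to H^{n-1}(L)$ is zero. If it holds for $X$, it holds for $X_t$ with $t$ near $o$.
\end{lem}
\begin{proof}
The space $U$ retracts onto a compact oriented $2n$-manifold $W$ with boundary $L$, and the map in \eqref{top} is the restriction $H^n(W)\to H^n(L)$. By Lefschetz duality the images of $H^n(W)$ and $H^{n-1}(W)$ in the cohomology of $L$ are the annihilators of each other. This proves the first claim.

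Near each singular point of $X$ embed $\cX$ in $\C^N\times S$, with coordinates $z$ on $\C^N$ centred at that point, and fix a small $r>0$. For $t$ near $o$ write $X_t=W_t\cup K_t$, where $K_t$ is the union of the pieces $|z|\le r$ and $W_t$ is the closure of its complement. By Ehresmann's theorem, applied over a resolution of $S$, we have $(W_t,\partial K_t)\cong(W,L)$.

Let $p_1,\dots,p_m\in K_t$ be the singular points of $X_t$ and put $K^\circ=K_t\setminus\{p_1,\dots,p_m\}$. Choose cut-off functions $\chi_i\ge0$, equal to $1$ near $p_i$ and supported in $|z|<r$. For small $\epsilon>0$ the function
\[
\phi=|z|^2+\epsilon\sum_i\chi_i\log|z-z(p_i)|^2:K^\circ\to(-\infty,r^2]
\]
is proper and strictly plurisubharmonic, and $\partial K_t=\phi^{-1}(r^2)$ is a regular level. Perturb $\phi$ to a Morse function with the same properties. As in Andreotti--Frankel \cite{AF}, all critical points of $-\phi$ have index at least $n$. So $K^\circ$ is built from $\partial K_t$ by attaching cells of dimension at least $n$, and $H^{n-1}(K^\circ)\to H^{n-1}(\partial K_t)$ is injective.

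Now take a class in $H^{n-1}(X_t^\reg)$. Its restriction to $\partial K_t$ factors through $W_t$, so vanishes by the hypothesis on $X$. The class therefore vanishes on $K^\circ$, and hence on the links of the $p_i$.
\end{proof}

\section{Vanishing Theorems}\label{sec:van}
In this section $X$ is log-canonical and K\"ahler, and $D$ is a possibly empty union of divisors $E_x$ over \emph{canonical} points $x$. By Theorem \ref{thm:local} we have $R^q\pi_*\cF_D^0=0$ for $q>0$. The exact sequence $0\to\cF_D^{\ge1}\to\cF_D^\bullet\to\cF_D^0\to0$ therefore shows that
\begin{equation}\label{inj}
(R^k\pi_*\cF_D^{\ge1})_x\to(R^k\pi_*\cF_D^\bullet)_x\ \text{ is injective for }k\ge2,\ x\in X^\sing.
\end{equation}

\begin{lem}\label{lem:ses}
For $x\in X^\sing$ the sequence
\[
0\to(R^{n-2}\pi_*\cF_0^1)_x\to(R^{n-2}\pi_*\cF_E^1)_x\to H^{n-2}(E_x,\cQ^1)\to0
\]
is exact. In particular its middle term has dimension $b(x)+l(x)$.
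\end{lem}
\begin{proof}
It suffices to show that the connecting maps $H^q(E_x,\cQ^1)\to(R^{q+1}\pi_*\cF^1_0)_x$ vanish for $q\ge0$. By Theorem \ref{thm:Hodge} a class in the source lifts to $\HH^{q+1}(E_x,\cQ^{\ge1})$. Its image thus lifts to $(R^{q+2}\pi_*\cF_0^{\ge1})_x$. This group is zero by \eqref{inj} and \eqref{stalk} with $D=0$.
\end{proof}

\begin{prop}\label{prop:van}
The map
\[
H^{n-2}(Y,\cF_D^1\otimes\pi^*\omega_X)\to H^0(X,R^{n-2}\pi_*\cF_D^1\otimes\omega_X)
\]
is zero in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\omega_X\cong\cO_X$ and $D=0$;
\item[\rm(b)] $\omega_X\cong\cO_X$ and \eqref{top} holds;
\item[\rm(c)] $\omega_X^{-1}$ is ample.
\end{itemize}
\end{prop}
\begin{proof}
In cases (a) and (b), Theorem \ref{thm:Hodge} lifts a given $\eta\in H^{n-2}(Y,\cF_D^1)$ to a class $\tilde\eta\in\HH^{n-1}(Y,\cF_D^{\ge1})$. Consider the image of $\tilde\eta$ in $(R^{n-1}\pi_*\cF_D^\bullet)_x$ for $x\in X^\sing$. If $E_x\not\subseteq D$, this group is zero by \eqref{stalk}. If $E_x\subseteq D$, we are in case (b), and the image is the restriction to $L_x$ of a class in $H^{n-1}(U)$. It is zero by Lemma \ref{lem:top}. By \eqref{inj} the germ of $\tilde\eta$ at $x$ vanishes, and so does that of $\eta$.

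In case (c), the map $R^{n-2}\pi_*\cF_D^1\to R^{n-2}\pi_*\cF_E^1$ is injective by Lemma \ref{lem:ses}. So it is enough to see that $H^{n-2}(Y,\cF_E^1\otimes\pi^*\omega_X)=0$. This group is Serre dual to $H^2(Y,\Omega_Y^{n-1}(\log E)(-E)\otimes\pi^*\omega_X^{-1})$, which vanishes by Theorem \ref{thm:St}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Shrink $\Def(X)$ so that Theorem \ref{thm:def}(ii) and \S\ref{sec:open} apply to every fibre, and take $\Delta$ from Lemma \ref{lem:res}. That lemma gives the last sentence of the theorem.

Fix $t\in\Delta$. Let $\pi:(Y,E)\to X_t$ be the good resolution in Lemma \ref{lem:res}, and put $U=X_t^\reg$. To prove \eqref{ineq1} take $D=0$. To prove \eqref{ineq2} take for $D$ the part of $E$ over the canonical points. In either case Proposition \ref{prop:van} applies to $X_t$ and $D$. Put
\[
\cG=(\cF_D^1\otimes\pi^*\omega_{X_t})^\vee\otimes\omega_Y
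=\Theta_Y(-\log E)\otimes\cO_Y(K_{Y/X_t}+E-D).
\]
The discrepancies are at least $-1$ along $E$ and at least $0$ along $D$. So $K_{Y/X_t}+E-D$ is effective, and
\begin{equation}\label{incl}
\Theta_Y(-\log E)\subseteq\cG,\quad\text{with equality on }U.
\end{equation}

By Theorem \ref{thm:dual} and Lemma \ref{lem:ses},
\[
\dim H^2_E(Y,\cG)=\sum_{x\in X_t^\sing}b(x)+\sum_{E_x\subseteq D}l(x).
\]
By Theorem \ref{thm:dual} and Proposition \ref{prop:van}, the map $H^2_E(Y,\cG)\to H^2(Y,\cG)$ is zero. Hence the sequence
\[
H^1(Y,\cG)\to H^1(U,\Theta_U)\to H^2_E(Y,\cG)\to0
\]
is exact. The space $T_t\Def(X)$ maps onto the middle term by Theorem \ref{thm:def}(i),(ii). Its subspace $T_t\Delta$ has codimension $e(t)$, and maps into the image of $H^1(Y,\cG)$ by Lemma \ref{lem:res} and \eqref{incl}. Therefore $\dim H^2_E(Y,\cG)\le e(t)$. \qed

\section{Hypersurfaces in Cones}\label{sec:cones}
Both families of counterexamples come from one construction. In the rest of the paper coherent cohomology is algebraic. Let $n\ge3$ and
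\[
(P,\cL)=(\PP^n,\cO(n+2))\quad\text{or}\quad(\PP^1\times\PP^{n-1},\cO(3,1)).
\]
In both cases $H^0(P,\omega_P^{-1}\otimes\cL^{-k})=0$ for $k\ge1$.

Let $p:M\to P$ be the total space of $\cL$ and $w$ the tautological section of $p^*\cL$. Then $\omega_M=p^*(\omega_P\otimes\cL^{-1})$, and for a vector bundle $\cV$ on $P$
\begin{equation}\label{sum}
H^q(M,p^*\cV)=\bigoplus_{k\ge0}w^k\,H^q(P,\cV\otimes\cL^{-k}).
\end{equation}
The projective cone over $(P,\cL)$ is $\overline M=M\cup\{v\}$, where $v$ is the vertex. It is a normal toric variety, hence Cohen--Macaulay, and $p^*\cL$ extends to the ample line bundle $\cO_{\overline M}(1)$.

Take $F\in H^0(P,\omega_P^{-1})$ and $G\in H^0(P,\omega_P^{-1}\otimes\cL)$ such that the schemes $\{F=0\}$ and $\{F=G=0\}$ are non-singular of codimensions $1$ and $2$ in $P$. Let $X_F$ and $X_{F,G}$ be the closures in $\overline M$ of the hypersurfaces $F=0$ and $wF+G=0$ of $M$. Let $X$ be either of them.

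\begin{lem}\label{lem:cone}
The variety $X$ is normal, Gorenstein and log-canonical, with $X^\sing=\{v\}$ and $H^2(X,\cO_X)=0$. It varies flatly with its equation. We have $\omega_{X_F}\cong\cO_{\overline M}(-1)|_{X_F}$ and $\omega_{X_{F,G}}\cong\cO_{X_{F,G}}$. There is a good resolution with $E=\{F=0\}\subset P$ and $\cO_E(-E)=\cL|_E$.
\end{lem}
\begin{proof}
By the choice of $F$ and $G$, the variety $U=X\cap M$ is non-singular and irreducible. The ideal sheaf $\cI$ of $X$ is reflexive, so is determined by its restriction to $M$. It is isomorphic to $\omega_{\overline M}(1)$ for $X_F$ and to $\omega_{\overline M}$ for $X_{F,G}$. These sheaves have depth $n+1$ at $v$. Hence $X$ is Cohen--Macaulay, and normal by Serre's criterion. Adjunction on $U$ now gives the formulas for $\omega_X$.

We have $H^2(\overline M,\cO_{\overline M})=0$, and $H^3(\overline M,\cI)=0$ by Serre duality and toric vanishing. So $H^2(X,\cO_X)=0$. Flatness holds because the map $\cI\to\cO_{\overline M}$ given by the equation is injective for each value of the coefficients.

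Blowing up $v$ in $\overline M$ replaces it by a copy of $P$ with conormal bundle $\cL$ and local equation $z=1/w$. The strict transform $Y$ of $X$ has the equation $F=0$ or $F+zG=0$ there. So it is non-singular, with exceptional divisor as stated. If $a$ is the discrepancy, then $\cO_E\cong\omega_E\cong\cO_E((a+1)E)$, whence $a=-1$. Thus $v$ is a log-canonical singular point.
\end{proof}

Since $H^2(X,\cO_X)=0$, infinitesimal deformations of $X$ are projective. So they may be computed algebraically, and $T_o\Def(X)=H^1(U,\Theta_U)$ by Theorem \ref{thm:def}(i).

Put $\cN=\cO_M(U)$. By \eqref{sum}, every section of $\cN$ again has the form $F'$ or $wF'+G'$, respectively. Also by \eqref{sum}, $H^1(M,\cO_M)=H^2(M,\cO_M)=0$. Thus $H^0(M,\cN)\to H^0(U,\cN|_U)$ is onto and $H^1(M,\cN)\cong H^1(U,\cN|_U)$. The normal bundle sequence of $U$ therefore gives an exact sequence
\begin{equation}\label{normal}
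H^0(M,\cN)\xrightarrow{\ \kappa\ }H^1(U,\Theta_U)\to H^1(U,\Theta_M|_U)\xrightarrow{\ \nu\ }H^1(M,\cN).
\end{equation}
Here $\kappa$ is the Kodaira--Spencer map of the family obtained by varying the equation.

\section{Proof of Theorem \ref{thm:link}}\label{sec:link}
Take $(P,\cL)=(\PP^n,\cO(n+2))$, so that $\overline M=\PP(1,\dots,1,n+2)$. In view of Lemma \ref{lem:cone} it remains to find $\Def(X)$, compute $l$ and check \eqref{top}.

The Euler sequence of $M$ is
\[
0\to\cO_M\xrightarrow{(x_0,\dots,x_n,(n+2)w)}p^*\cO(1)^{\oplus(n+1)}\oplus p^*\cO(n+2)\to\Theta_M\to0.
\]
Let $d\in\Z$ and $q\in\{1,2\}$. By \eqref{sum} we have $H^q(M,p^*\cO(d))=0$, and multiplication by $w$ is injective on $H^{q+1}(M,p^*\cO(d))$. So $H^q(M,\Theta_M\otimes p^*\cO(d))=0$. It follows that $H^1(U,\Theta_M|_U)=0$, and $\kappa$ is onto.

Embed $\Def(X)$ in its tangent space $H^1(U,\Theta_U)$. The classifying map of the family of hypersurfaces is then a submersion to $H^1(U,\Theta_U)$ which factors through $\Def(X)$. Hence $\Def(X)$ is non-singular, and every $X_t$ is a hypersurface of the same form as $X$. In particular Lemma \ref{lem:cone} applies to $X_t$.

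For any of these hypersurfaces consider the residue sequence
\begin{equation}\label{residue}
0\to\Omega^1_E\to\Omega^1_Y(\log E)|_E\to\cO_E\to0.
\end{equation}
Its connecting map $H^{n-3}(\cO_E)\to H^{n-2}(\Omega^1_E)$ is the cup product with a non-zero multiple of the hyperplane class, and $H^{n-2}(\cO_E)=0$. So $l(v)$ is the primitive Hodge number $h^{1,n-2}_{\mathrm{prim}}$ of a smooth hypersurface of degree $n+1$ in $\PP^n$. By Griffiths' formula it is the dimension of the Jacobian ring in degree $n+1$, namely $\binom{2n+1}{n}-(n+1)^2$. (This is $19$ for $n=3$ and $101$ for $n=4$.)

Finally let $X=X_{F,G}$. The sections of $\cN=p^*\cO(2n+3)$ embed the $(n+1)$-fold $M$ in a projective space, and $U$ is a general hyperplane section. The Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM} gives $H^i(M)\cong H^i(U)$ for $i<n$. As $M$ retracts onto $\PP^n$, the group $H^{n-1}(U)$ is zero or spanned by a positive power of $c_1(\cO_{\overline M}(1))$. This line bundle is trivial near $v$, so $H^{n-1}(U)\to H^{n-1}(L_v)$ is zero. By Lemma \ref{lem:top}, condition \eqref{top} holds. \qed

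\section{Proof of Theorem \ref{thm:DB}}\label{sec:DB}
Take $(P,\cL)=(\PP^1\times\PP^{n-1},\cO(3,1))$ and $X=X_{F,G}$, so that $\cN=\omega_M^{-1}=p^*\cO(5,n+1)$. We use coordinates $x_0,x_1$ of bidegree $(1,0)$, $y_1,\dots,y_n$ of bidegree $(0,1)$ and $w$ of bidegree $(3,1)$. The equation is $\Phi=wF+G$, where
\[
F=x_0^2F_0(y)+x_0x_1F_1(y)+x_1^2F_2(y),\qquad\deg F_i=n.
\]
The K\"unneth formula and Bott's formula give
\begin{gather}
H^q(P,\Theta_P\otimes\omega_P\otimes\cL^{-k})=0\qquad(q<n,\ k\ge1),\label{Bott1}\\
H^1(P,\Theta_P\otimes\cL^{-k})=
\begin{cases}H^1(\PP^1,\cO(-3))\otimes H^0(\PP^{n-1},\Theta(-1))\cong\C^{2n}&(k=1),\\0&(k\ge0,\ k\ne1).\end{cases}\label{Bott2}
\end{gather}

\begin{lem}\label{lem:b}
For all $F,G$ as in \S\ref{sec:cones} we have $b(v)\ge2n$.
\end{lem}
\begin{proof}
Filter $\Omega^1_Y(\log E)(-E)$ by the powers of the ideal of $E$. The graded pieces are $\cA_k=\Omega^1_Y(\log E)|_E\otimes\cL^k$ for $k\ge1$. By \eqref{residue}, $\cA_k$ is an extension of $\cL^k|_E=\cO_E(-kE)$ by $\Omega^1_E\otimes\cL^k$. The operator $\frac1kd:\cO_E(-kE)\to\cA_k$ splits this extension $\C$-linearly. By Kodaira vanishing, therefore,
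\[
H^q(E,\cA_k)=H^q(E,\Omega_E^1\otimes\cL^k)\qquad(q>0).
\]
For $q=n-1$ these groups vanish by Nakano's theorem. The theorem on formal functions gives $R^{n-1}\pi_*\Omega^1_Y(\log E)(-2E)=0$, and so
\[
b(v)\ge h^{n-2}(E,\cA_1)=h^{n-2}(E,\Omega^1_E\otimes\cL)=h^1(E,\Theta_E\otimes\cL^{-1}).
\]
The normal bundle of $E$ in $P$, twisted by $\cL^{-1}$, is $\cO_E(-1,n-1)$. It has no cohomology, because $\cO_P(-1,n-1)$ and $\cO_P(-3,-1)$ have none. Using this and then \eqref{Bott1} and \eqref{Bott2}, we get
\[
h^1(E,\Theta_E\otimes\cL^{-1})=h^1(E,\Theta_P|_E\otimes\cL^{-1})=h^1(P,\Theta_P\otimes\cL^{-1})=2n.\qedhere
\]
\end{proof}

Let $V$ be the image of $\kappa$. Cover $M$ by the sets $M_i=\{x_i\ne0\}$, $i=0,1$. For $\alpha\in\C^n$ put $\partial_\alpha=\sum_j\alpha_j\,\partial/\partial y_j$. For $\alpha,\beta\in\C^n$ the derivation
\begin{equation}\label{xi}
\xi=w\,(x_0^{-2}x_1^{-1}\partial_\alpha+x_0^{-1}x_1^{-2}\partial_\beta)
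\end{equation}
has bidegree zero, so it defines a vector field on $M_0\cap M_1$.

A section of $\cN$ on $M_0\cap M_1$ is an element of $\C[x_0^{\pm1},x_1^{\pm1},y,w]$ of bidegree $(5,n+1)$. By the Mayer--Vietoris sequence,
\begin{equation}\label{Cech}
\parbox{0.8\textwidth}{its class in $H^1(M,\cN)$ is zero if and only if none of its monomials has negative exponents in both $x_0$ and $x_1$.}
\end{equation}

\begin{lem}\label{lem:first}
Every class in $H^1(U,\Theta_M|_U)$ is represented by a cocycle \eqref{xi}. Moreover $\codim V\le2n$, and the map $\nu$ in \eqref{normal} is zero.
\end{lem}
\begin{proof}
Use the exact sequence $0\to p^*\cL\to\Theta_M\to p^*\Theta_P\to0$ together with \eqref{sum}. Kodaira vanishing gives $H^1(M,p^*\cL)=0$. By \eqref{Bott2} the cocycles \eqref{xi} represent all of $H^1(M,p^*\Theta_P)$, and hence all of $H^1(M,\Theta_M)$. Kodaira vanishing also gives $H^2(M,p^*\omega_P)=0$, which with \eqref{Bott1} yields $H^2(M,\Theta_M\otimes\omega_M)=0$. So $H^1(M,\Theta_M)\to H^1(U,\Theta_M|_U)$ is onto. This proves the first claim, and the bound on $\codim V$ follows from \eqref{normal}.

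The map $\nu$ sends the class of $\xi$ to that of $\xi\Phi$. Each monomial of $\xi\Phi$ has degree $-1$ or $2$ in $x_0,x_1$, so this class is zero by \eqref{Cech}.
\end{proof}

\begin{lem}\label{lem:second}
Let $F$ be general. If a first-order deformation $\theta\in H^1(U,\Theta_U)$ extends over $\C[s]/(s^3)$, then $\theta\in V$.
\end{lem}
\begin{proof}
Given $\xi$ as in \eqref{xi} and $j\in\{1,2\}$, glue the trivial deformations of $M_0$ and $M_1$ over $\C[s]/(s^{j+1})$ by $e^{s\xi}$. We get a deformation $M^{(j)}$ of $M$, and the same gluing extends $\cN$ to it. As $\nu=0$, we can write $\xi\Phi=\Gamma_0+\Gamma_1$ with $\Gamma_i\in H^0(M_i,\cN)$. Then
\begin{equation}\label{glue}
e^{s\xi}(\Phi-s\Gamma_0)\equiv\Phi+s\Gamma_1+\tfrac12s^2\,\xi(\Gamma_1-\Gamma_0)\pmod{s^3}.
\end{equation}
So $\Phi-s\Gamma_0$ and $\Phi+s\Gamma_1$ define a first-order deformation $U^{(1)}\subset M^{(1)}$ of $U$. By Lemma \ref{lem:first} we can choose $\xi$ so that $U^{(1)}$ and $\theta$ have the same image in $H^1(U,\Theta_M|_U)$. We are still free to replace $(\Gamma_0,\Gamma_1)$ by $(\Gamma_0-\Psi,\Gamma_1+\Psi)$ with $\Psi\in H^0(M,\cN)$. By \eqref{normal} we may thus assume that $U^{(1)}$ has class $\theta$.

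By \eqref{glue}, the obstruction to extending $U^{(1)}$ \emph{inside} $M^{(2)}$ is the class of $\frac12\xi(\Gamma_1-\Gamma_0)$ in $H^1(U,\cN|_U)=H^1(M,\cN)$. By hypothesis there is an abstract extension $U^{(2)}$. Since $M$ is smooth, the embedding $U^{(1)}\to M^{(1)}$ extends locally to embeddings of $U^{(2)}$ in $M^{(2)}$. Their differences form a cocycle with values in $\Theta_M|_U$, whose normal component represents the obstruction. So the obstruction lies in the image of $\nu$, and is zero.

We now compute it. Global sections of $\cN$ have degree at most $1$ in $w$. Hence, whatever $\Psi$ was chosen, $\Gamma_i$ is $w^2\gamma_i$ plus terms of lower degree in $w$, where
\begin{align*}
\gamma_0&=x_0^{-1}(\partial_\alpha F_1+\partial_\beta F_2)+x_0^{-2}x_1\,\partial_\alpha F_2,\\
\gamma_1&=x_1^{-1}(\partial_\alpha F_0+\partial_\beta F_1)+x_0x_1^{-2}\,\partial_\beta F_0.
\end{align*}
By \eqref{Cech} the coefficients of $w^3x_0^{-3}x_1^{-1}$, $w^3x_0^{-2}x_1^{-2}$ and $w^3x_0^{-1}x_1^{-3}$ in $\xi(\Gamma_1-\Gamma_0)$ vanish. That is,
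\begin{equation}\label{quad}
\partial_\alpha^2F_1+2\partial_\alpha\partial_\beta F_2=0,\qquad
\partial_\alpha^2F_0=\partial_\beta^2F_2,\qquad
\partial_\beta^2F_1+2\partial_\alpha\partial_\beta F_0=0.
\end{equation}

Fix $(\alpha,\beta)\ne0$. If $\alpha\ne0$, then $\partial_\alpha^2$ maps the forms of degree $n$ onto the forms of degree $n-2$, a space of dimension at least $n$. So the first two equations impose at least $2n$ independent linear conditions on $F$. If $\beta\ne0$, the last two equations do the same. Since $(\alpha:\beta)$ ranges over $\PP^{2n-1}$, for general $F$ the system \eqref{quad} has no non-zero solution. Thus $\xi=0$ and $\theta\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DB}]
The first claims are in Lemma \ref{lem:cone}. Embed $B=\Def(X)$ in its tangent space $H^1(U,\Theta_U)$. Choose a subspace of $H^0(M,\cN)$ which $\kappa$ maps isomorphically onto $V$, and vary $\Phi$ in these directions. The classifying map is an immersion onto a non-singular germ $B'\subseteq B$ with tangent space $V$. By Lemma \ref{lem:b} every fibre over $B'$ has a point with $b\ge2n$.

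A tangent vector extends to second order if and only if the quadratic parts of all the equations of $B$ vanish on it. By Lemma \ref{lem:second} these quadrics have no common zero outside $V$. The tangent cone of $B$ is therefore supported in $V$, so $\dim B=\dim B'$ and $B'$ is an irreducible component of $B$. This already contradicts (A).

To see that there are no other components, apply Theorem \ref{thm:main} at a general point $t\in B'$. With Lemmas \ref{lem:b} and \ref{lem:first} it gives
\[
2n\le b(v)\le e(t)\le\codim V\le2n.
\]
So $T_tB$ is the whole ambient space. The differentials of the equations of $B$ thus vanish at general points of $B'$, and hence on all of $B'$.

Take coordinates $(u,u')$ with $B'=\{u=0\}$. The equations of $B$ lie in the ideal $(u)^2$, so they have the form
\[
q_i(u)+O\bigl(|(u,u')|\,|u|^2\bigr),
\]
where the $q_i$ are quadratic forms with no common zero except $u=0$. Since $\sum_i|q_i(u)|\ge c|u|^2$ for some $c>0$, these equations force $u=0$ near the origin. Hence $B_\red=B'$. As $T_tB$ is larger than $T_tB'$ at every point, $B$ is nowhere reduced.
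\end{proof}

\end{document}
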